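# Markov modulated fluid networks: Exact tail asymptotics of the stationary distribution in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the stationary buffer content of a Markov modulated fluid network with any number of stations, arbitrary routing, and a net flow of nondegenerate covariance. For each direction $c\ge0$ we prove that $\mathbb P(\langle c,Z\rangle>x)\sim b\,x^{\kappa}e^{-\alpha x}$ on an open and dense set of networks. We give a formula for $\kappa$ in terms of the most likely overflow path and Dirichlet eigenvalues of spherical simplices. For the remaining networks we show that the tail equals $e^{-\alpha x}$ up to polynomial factors. With three stations, every real $\kappa<-2$ already occurs.

**Keywords:** Fluid network, Markov modulation, exact tail asymptotics, change of measure, local limit theorem, Brownian motion in cones.

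## 1 Introduction

The stationary content of a single Markov modulated fluid buffer has an asymptotically exponential tail. Much less is known once buffers are connected. Miyazawa [20] studied the Markov modulated fluid network (MMFN) with $d$ stations and general routing. He bounded its tail decay rates and identified them for $d=2$. The last problem listed in [20, Section 7] concerns exact tail asymptotics, that is, a function whose ratio to the tail tends to one. We study this problem for arbitrary $d$.

For two-dimensional reflecting processes, exact asymptotics are well understood; see the survey [19], and [21] for Markov modulation. For reflecting Brownian motion, Dai and Miyazawa [8] proved that every marginal tail behaves like $bx^\kappa e^{-\alpha x}$ with $\kappa\in\{-\frac32,-\frac12,0,1\}$. The power $-\frac32$ corresponds to a *bridge* in the sense of Foley and McDonald [13], a path that follows a boundary while avoiding it.

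For $d\ge3$, the general results are logarithmic. The decay rate is the value of a variational problem (Majewski [17]). Optimal paths of such problems are studied by Dupuis and Ramanan [12] and, for generalized Jackson networks, by Puhalskii [22]. Finer results cover tree networks with explicit transforms [9] and a three-node Brownian tandem [7]. The change of measure method of [18, 13, 1] also gives exact asymptotics, under hypotheses that are checked model by model. We know of no exact asymptotics for general routing in arbitrary dimension. There an overflow may pass through many faces, and on each face some stations idle while others form a joint bridge.

We show that the correction to $e^{-\alpha x}$ is always polynomially bounded (Theorem 3.1). Under a regularity condition on the variational problem alone, it is asymptotic to $bx^\kappa$ with an explicit $\kappa$ (Theorem 3.2). Regular networks are open and dense (Theorem 3.3). Finally, no finite list of powers exists in dimension three (Theorem 3.4).

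The proof has two main parts. First, we attach a smaller problem to each point where an optimal path turns, and show that this recursion terminates. This supplies the boundary moment bounds that a change of measure needs. Second, we compare the tails at two levels of the same order. The complicated behavior near the turning points is common to both levels and cancels, leaving a Gaussian integral.

Several ideas are borrowed. The exponential change of measure and the partially reflecting network come from [20]. Coupling with Brownian motion only after the process is deep inside a cone is due to Denisov and Wachtel [11]. Our costate relations correspond to the conservation of momenta in [22], and the projections used to derive them appear in [16]. Lemma 2.2(a) is a comparison argument as in [15, 4], and the contraction in Section 7.5 follows [14, 4]. Lemma 6.1 is a form of multijet transversality.

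Section 2 introduces the model and its optimal paths, and Section 3 states the results. They are proved in Sections 4–6, with the longer proofs of lemmas deferred to Section 7. Section 8 lists what remains open.

## 2 Markov modulated fluid network

### 2.1 Modeling assumptions and dynamics

The stations form the set $\mathcal K=\{1,\dots,d\}$. The background process $J(\cdot)$ is a Markov chain with finite state space $\mathcal J$ and generator $Q$. In state $j$, the exogenous input rates are $\lambda(j)\in\mathbb R_+^d$ and the potential release rates are $\mu(j)\in\mathbb R_+^d$. A fraction $p_{kl}$ of the output of station $k$ goes to station $l$. Put
$$R=\mathrm{Id}-P^{\mathsf T},\qquad v(j)=\lambda(j)-R\mu(j),\qquad V(t)=\int_0^tv(J(s))\,ds .$$
The buffer content is $Z(t)=Z(0)+V(t)+RY(t)\ge0$. Here $Y(0)=0$, and $Y_k$ is nondecreasing and grows only when $Z_k=0$. When $Y_k$ grows, we say that station $k$ *idles*. Let $\bar v$ be the stationary mean of $v(J)$. We assume:

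- **(2a)** $Q$ is irreducible, $P^n\to0$, and $R^{-1}\bar v<0$.
- **(2b)** The vectors $v(j)$ do not lie in an affine hyperplane.

Under (2a) there is a unique stationary distribution [15, 14].

For vectors, $|\cdot|$ is the $\ell^1$ norm and inequalities are entrywise. We regard $\mathbb R^A$ as the space of vectors vanishing off $A$, and write $z_A$ and $R_A$ for restrictions to $A$. The constant $C$ may change from line to line.

### 2.2 Partially reflecting network

For $E\subset\mathcal K$, the *$E$-network* regulates only the stations in $E$. Given a continuous input $X$ with $X(0)=0$, its path is $z=z(0)+X+Ry$, where $z_E\ge0$, $y\in\mathbb R^E$, and $y_k$ grows only when $z_k=0$. We use the following standard facts [5, 15, 14].

- **(S1)** The map $(z(0),X)\mapsto(z,y)$ is Lipschitz in the uniform norm, uniformly in the time horizon. It commutes with positive scalings and time changes.
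- **(S2)** $y$ is the least nondecreasing $\mathbb R^E_+$-valued function that keeps $z_E\ge0$.
- **(S3)** If $z(0)\le z'(0)$ and $X'-X$ is nondecreasing, then $z\le z'$ and $y-y'$ is nondecreasing.

For $I\subset\mathcal K$, let $\Pi_Ia=a-RR_I^{-1}a_I$. This projection onto $\mathbb R^{\mathcal K\setminus I}$ routes the fluid in $I$ until it leaves $I$. It is nonnegative, its column sums are at most one, and $\Pi_IRe_k=0$ for $k\in I$.

For each $a\in\mathbb R^d$ there is a unique $y\in\mathbb R_+^E$ such that $\Lambda(a):=a+Ry$ is nonnegative on $E$ and zero on $\operatorname{supp}y$. It is the least $y\in\mathbb R^E_+$ with $(a+Ry)_E\ge0$ [6, Section 3.11]. Thus $\Lambda(a)=\Pi_{\operatorname{supp}y}\,a$, and $\Lambda$ is piecewise linear and nonexpansive.

**Lemma 2.1.** (a) If $X(t)=tu$, then $z(t)=\Lambda(z(0)+tu)$, and $y$ is convex and piecewise linear.

(b) An input $X$ on $[0,T]$ gives the same terminal state as its chord $tX(T)/T$ if it lies above the chord, or if every station that idles is empty at time $T$.

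*Proof.* Let $y^*$ be the vector associated with $a=z(0)+X(T)$. Always $y(T)\ge y^*$. If $X$ lies above its chord, then $ty^*/T$ keeps $z_E\ge0$, so $y(T)=y^*$ by (S2). This gives the first case of (b) and the formula in (a). Convexity follows from the minimality of $y^*$, and the second case of (b) from its uniqueness. ∎

### 2.3 Change of measure

Let $\gamma(\theta)$ be the Perron–Frobenius eigenvalue of $Q+\operatorname{diag}(\langle\theta,v(j)\rangle)$, with positive right eigenvector $h_\theta$. If $\gamma(\eta)=0$, the martingale $e^{\langle\eta,V(t)\rangle}h_\eta(J(t))/h_\eta(J(0))$ defines a measure $\mathbb P^\eta$. Under it we again have an MMFN, with eigenvalue function $\gamma(\eta+\cdot)$ [20, Section 5.1]. The drift of $V$ is $\nabla\gamma(\eta)$. Its asymptotic covariance is $\nabla^2\gamma(\eta)$, which is positive definite by (2b).

Let $\gamma^*$ be the convex conjugate of $\gamma$, and put $\ell_\eta(u)=\gamma^*(u)-\langle\eta,u\rangle\ge0$. We use two known results.

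- **(T1)** If $\Psi$ is upper semicontinuous and bounded above on $C([0,T],\mathbb R^d)$, then
$$\limsup_{r\to\infty}\frac1r\log\mathbb E^\eta e^{r\Psi(V(r\cdot)/r)}\le\sup_X\Big\{\Psi(X)-\int_0^T\ell_\eta(\dot X)\,dt\Big\}.$$
Since $V$ is uniformly Lipschitz, this follows from the Gärtner–Ellis theorem and Varadhan's lemma [10].
- **(T2)** Under $\mathbb P^\eta$, $V$ can be coupled with a Brownian motion of the same drift and covariance so that their distance on $[0,t]$, $t\ge1$, exceeds $C\log t+r$ with probability at most $Ce^{-r/C}$. This is [3, Theorem 1], applied to the cycles of $J$.

Our deterministic arguments apply to the class $\mathcal G$ of $C^2$ functions $\gamma$ with $\gamma(0)=0$, bounded gradient, positive definite Hessian and $R^{-1}\nabla\gamma(0)<0$. For these, $\gamma^*$ has a bounded domain, and it is differentiable and strictly convex on the interior $\nabla\gamma(\mathbb R^d)$ of that domain. Convergence in $\mathcal G$ means $C^2$ convergence on compact sets with uniformly bounded gradients.

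**Lemma 2.2.** Let $\gamma(\eta)=0$, $u=\nabla\gamma(\eta)$, $I\subset E$ and $R_I^{-1}u_I<0$. There are $\delta,C>0$ such that the following hold in the $E$-network.

(a) $|z_I(t)|\le C\sum_{k\in I}\hat z_k(t)$, where $\hat z_k$ is the one-dimensional reflection of $z_k(0)+X_k(t)-(u_k+\delta)t$.

(b) With $C$ locally uniform in $(\gamma,\eta)$,
$$|z_I(T)|+\operatorname{Leb}\{t\le T:z_I(t)\ne0\}\le C\Big(|z_I(0)|+\int_0^T\ell_\eta(\dot X)\,dt\Big).$$

(c) For an MMFN, $\mathbb P^\eta_{z,j}(|Z_I(t)|>r)\le Ce^{-r/C}$ whenever $t\ge C|z_I|$.

This lemma is proved in Section 7.1.

### 2.4 Optimal paths and junctions

Fix $c\in\mathbb R_+^d\setminus\{0\}$. Put $\operatorname{cost}(X)=\int_0^T\gamma^*(\dot X)\,dt$ and, in the $\mathcal K$-network,
$$\alpha=\inf\{\operatorname{cost}(X):\ T>0,\ z(0)=0,\ \langle c,z(T)\rangle=1\}.\tag{2.1}$$
We assume throughout that $\alpha<\infty$. Otherwise $\langle c,Z\rangle=0$ a.s., because every sample path of $V$ has finite cost.

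An *optimal path* is a minimizer in (2.1) with $z(t)\ne0$ for $t>0$. Lemma 2.2(b), with $I=\mathcal K$ and $\eta=0$, shows that $\alpha>0$ and bounds the duration of such paths by their cost. Hence an optimal path exists, by compactness and lower semicontinuity.

Let $\rho(\theta)=R^{\mathsf T}\theta=\theta-P\theta$, and define the norm $\Phi(\theta)=\sum_k(R^{-1}\mathbf 1)_k|\rho_k(\theta)|$.

**Lemma 2.3.** Suppose that a path of the $E$-network, of positive duration, maximizes $\langle\theta,z(T)\rangle-\operatorname{cost}(X)$ among all paths of any duration with its initial state. Then it consists of finitely many *phases* $[t_{i-1},t_i]$, $0\le i\le n$, with distinct *costates* $\eta^i$, such that $\gamma(\eta^i)=0$ and $\dot X=u^i:=\nabla\gamma(\eta^i)$ in phase $i$.

Let $I_i$ be the set of stations that idle in phase $i$, let $E_i=\{k\in E:z_k(t_i)=0\}$, and put $\eta^{n+1}=\theta$. Then
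$$\rho_{I_i}(\eta^i)=0,\qquad\rho_{E_i}(\eta^i)\le0,\qquad\eta^{i+1}-\eta^i\in\mathbb R^{E_i},\tag{2.2}$$
$$\Phi(\eta^i)+|\eta^{i+1}-\eta^i|\le\Phi(\eta^{i+1}).\tag{2.3}$$

The proof is in Section 7.2. Write $s_i=t_i-t_{i-1}$, $z^i=z(t_i)$ and $\Pi_i=\Pi_{I_i}$, and define
$$D_i=E_i\setminus I_i,\qquad B_i=\{k\in D_i:z_k\equiv0\text{ in phase }i\},\qquad G_i=\mathcal K\setminus E_i,$$
$$F_i=E_i\setminus(I_{i+1}\cup B_{i+1})\quad(i<n).$$
The stations of $D_i$ end the phase empty without having idled, and those of $B_i$ form a bridge.

By Lemma 2.1(a), $I_i\subset E_i$ and $z^i=\Pi_i(z^{i-1}+s_iu^i)$. Just before $t_i$ we have $z_{I_i}=0$, $\dot y_{I_i}=-R_{I_i}^{-1}u^i_{I_i}>0$ and $\dot z=\Pi_iu^i$. For $k\in E\setminus(I_i\cup B_i)$, the function $z_k$ is concave and positive inside phase $i$. In particular, the stations of $F_i$ fill at a positive rate after $t_i$. For $k\in D_i$, the linear function $(\Pi_iz(t))_k$ dominates $z_k(t)$ and equals it near $t_i$. Therefore
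$$k\in B_i\iff(\Pi_iz^{i-1})_k=0\iff(\Pi_iu^i)_k=0.\tag{2.4}$$

We now describe the local problem at the end of a phase. Consider $\mathcal P=(E,I,\eta,\theta,S)$, where $I\subset E$, $S\subset\mathbb R_+^E$ is a closed cone, $\theta-\eta\in\mathbb R^E$ and, with $u=\nabla\gamma(\eta)$,
$$\gamma(\eta)=0,\quad\rho_I(\eta)=0,\quad\rho_E(\eta)\le0,\quad R_I^{-1}u_I<0,\quad(\Pi_Iu)_E\le0.$$
The *excess* of a path of the $E$-network is
$$\begin{aligned}\operatorname{ex}&=\operatorname{cost}(X)+\langle\eta,z(0)\rangle-\langle\theta,z(T)\rangle\\&=\int_0^T\ell_\eta(\dot X)\,dt+\langle-\rho(\eta),y(T)\rangle-\langle\theta-\eta,z(T)\rangle .\end{aligned}\tag{2.5}$$
The first two terms of the last line are nonnegative. So deleting an initial piece of a path cannot increase its excess.

A *path of $\mathcal P$* is a path with $z_I(0)=0$ and $T\ge0$. We call $\mathcal P$ a *junction* if all its paths have $\operatorname{ex}\ge0$. A path of $\mathcal P$ is *critical* if $\operatorname{ex}=0$ and $z_E(T)\in S\setminus\{0\}$. A junction is *strict* if it has no critical path.

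A path of a junction with zero excess can be prolonged backwards with $\dot X=u$ and $\dot z=\Pi_Iu$. We always do this. Lemma 2.3 then applies with $\eta^0=\eta$. Put
$$\mathcal P_i=(E_i,I_i,\eta^i,\eta^{i+1},S_i),\qquad0\le i\le n,$$
where $S_n=\mathbb R_+^{E_n}$ and $S_i=\{z\in\mathbb R_+^{E_i}:z_k=0\text{ for some }k\in F_i\}$ for $i<n$.

**Lemma 2.4.** (a) Each $\mathcal P_i$ is a junction, and $F_i\cap I_i\neq\emptyset$ for $i<n$.

(b) There is no infinite sequence of junctions in which each term is one of the $\mathcal P_i$ of a critical path of the preceding term.

The proof is in Section 7.3. By (2.1) and scaling, $(\mathcal K,\mathcal K,0,\alpha c,\mathbb R_+^d)$ is a junction, which we call the *root*. An optimal path, preceded by a stay at the origin as phase $0$, is a critical path of the root.

For an optimal path, let $\mathcal L$ be the linear space of tuples $(\theta^1,\dots,\theta^n,a)$ satisfying $\rho_{I_i}(\theta^i)=0$ and $\theta^{i+1}-\theta^i\in\mathbb R^{E_i}$, where $\theta^{n+1}=ac$. It contains $(\eta^1,\dots,\eta^n,\alpha)$. The number $a$ and the vectors $(\theta^i-\theta^{i+1})_{D_i}$ are free coordinates on $\mathcal L$. If $\xi_0=0$ and $\xi_i=\Pi_i(\xi_{i-1}+\omega^i)$, summation by parts gives, on $\mathcal L$,
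$$\sum_{i=1}^n\langle\theta^i,\omega^i\rangle=a\langle c,\xi_n\rangle+\sum_{i=1}^n\langle(\theta^i-\theta^{i+1})_{D_i},\xi_i\rangle.\tag{2.6}$$

## 3 Main results

Assume (2a) and (2b), and let $Z$ have the stationary distribution.

**Theorem 3.1.** There is a constant $C$ such that, for all large $x$,
$$x^{-C}e^{-\alpha x}\le\mathbb P(\langle c,Z\rangle>x)\le x^Ce^{-\alpha x}.$$

We call the network, or the function $\gamma\in\mathcal G$, *regular* in direction $c$ if:

- **(R1)** the optimal path is unique;
- **(R2)** $\rho_k(\eta^i)<0$ for all $k\in D_i$ and $1\le i\le n$;
- **(R3)** the junctions $\mathcal P_0,\dots,\mathcal P_n$ of the optimal path are strict.

Each condition only excludes a tie in an inequality that always holds.

Let $\Sigma$ be a positive definite $q\times q$ matrix. The orthant $(0,\infty)^q$ carries a positive homogeneous function $U$ that vanishes on its boundary and is harmonic for Brownian motion with covariance $\Sigma$. Denote its degree by $p(\Sigma)$. For $q=1$ we have $p=1$, and for $q=0$ we put $p=0$ and $U=1$. For $q\ge2$,
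$$p(\Sigma)=\sqrt{\lambda_1+(q/2-1)^2}-(q/2-1),$$
where $\lambda_1$ is the first Dirichlet eigenvalue of the spherical simplex $\mathbb S^{q-1}\cap\Sigma^{-1/2}(0,\infty)^q$. For $q=2$ and correlation $r$, this gives $p=\pi/\arccos(-r)$.

We shall use the leading term of the heat kernel expansion in a cone [2, Lemma 1]. With $U$ suitably normalized, the Brownian bridge from $a$ to $a'$ in time $t\ge|a|^2+|a'|^2$ stays in the orthant with probability
$$t^{-p}\Big\{U(a)U(a')+O\Big(|a|^p|a'|^p\big((|a|^2+|a'|^2)/t\big)^{\varepsilon_0}\Big)\Big\},\qquad\varepsilon_0>0.\tag{3.1}$$

For the optimal path, let $\Sigma^i=\Pi_i\nabla^2\gamma(\eta^i)\Pi_i^{\mathsf T}$ and $p_i=p(\Sigma^i_{B_i})$.

**Theorem 3.2.** If the network is regular in direction $c$, there are $b,\varepsilon>0$ such that
$$\mathbb P(\langle c,Z\rangle>x)=b\,x^\kappa e^{-\alpha x}\big(1+O(x^{-\varepsilon})\big),\qquad\kappa=\frac{n-1}2-\sum_{i=1}^n\Big(\frac{|D_i|}2+p_i\Big).\tag{3.2}$$

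**Theorem 3.3.** Fix $P$ and $c$.

(a) A regular network remains regular under all sufficiently small changes of $Q$ and $v$.

(b) Every network satisfying (2a) and $\alpha<\infty$ can be turned into a regular network satisfying (2a) and (2b) by adding finitely many independent on–off sources. The sum of their input and switching rates can be arbitrarily small.

**Theorem 3.4.** For every positive definite $(d-1)\times(d-1)$ matrix $\Sigma$, there is a feedforward MMFN with $d$ stations, regular in direction $e_1$, for which $\kappa=-p(\Sigma)-(d-1)/2$. In particular, for $d=3$ every real $\kappa<-2$ occurs.

**Remark 3.1.** In (3.2), each turning time contributes $x^{1/2}$, each station of $D_i$ contributes $x^{-1/2}$, and each bridge contributes a further $x^{-p_i}$. A single phase with one bridging station gives the familiar $\kappa=-\frac32$. Lemma 5.1 implies $\sum|D_i|\ge n-1$, so $\kappa\le0$. Regularity therefore cannot simply be dropped: the sum of two independent identical buffers has $\kappa=1$.

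## 4 Estimates at a junction and the proof of Theorem 3.1

### 4.1 Localization and decomposition

Fix a junction $\mathcal P$, run the $E$-network under $\mathbb P^\eta$, and put
$$w(t)=\exp\{\langle\rho(\eta),Y(t)\rangle+\langle\theta-\eta,Z(t)\rangle\}.$$
Given $T_0$, let $\bar Z^{r,t}$ be the path of $(Z_E,Y-Y(t-rT_0))$ on $[t-rT_0,t]$, moved to $[0,T_0]$ by dividing time and space by $r$.

**Lemma 4.1.** Let $K\subset\mathbb R_+^E$ be compact and let $T_0$ be large. Let $\mathcal Z$ be the set of pairs $(z_E,y)$ given by zero-excess paths of $\mathcal P$ on $[0,T_0]$ with $z_E(T_0)\in K$. Then $\mathcal Z$ is compact, and its paths are in phase $0$ during $[0,1]$. For every $\delta>0$ there is $C$ such that, for $r\ge1$ and $t\ge C(r+|z_I|)$,
$$\mathbb E^\eta_{z,j}\big[w(t);\ \operatorname{dist}(Z_E(t)/r,K)\le1/C,\ \operatorname{dist}(\bar Z^{r,t},\mathcal Z)\ge\delta\big]\le Ce^{-r/C}.$$

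The distance to the empty set is infinite. The proof is in Section 7.4.

Fix a path in $\mathcal Z$, and shift time so that $t=rT_0=rt_n$. Let $\Omega$ be the event that $\bar Z^{r,t}$ is at distance less than $\delta$ from this path. Choose $\beta>0$ much smaller than all $s_i$, so that within $3\beta$ of each $t_i$ the path is linear on either side and the stations of $E\setminus E_i$ are nonempty. For $i<n$, put
$$H_i(s)=1\wedge\min\{Z_k(s'):k\in F_i,\ s\le s'\le r(t_i+\beta)\},\qquad\chi_i=H_i(m_i)-H_i(m_i-1)\ge0.$$

Let $\delta$ be small and $r$ large. On $\Omega$ we have $H_i=0$ before $r(t_i-C_1\delta)$, because a station of $F_i\cap I_i$ must idle later. We have $H_i=1$ after $r(t_i+C_1\delta)$, because the stations of $F_i$ fill. Here $C_1$ does not depend on $\delta$. Let $\mathbf m=(m_0,\dots,m_n)$ range over
$$m_n=rt_n,\qquad m_i\in m_n+\mathbb Z,\qquad|m_i-rt_i|\le2C_1\delta r.$$
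Then $\sum_{\mathbf m}\prod_{i<n}\chi_i=1$ on $\Omega$.

Let $m_{-1}$ be the starting time, and let $\mathbb P^{\mathbf m}$ use the tilt $\eta^i$ on $[m_{i-1},m_i]$. Substituting $dV=dZ-R\,dY$ in the likelihood ratio gives, for any function $\chi_n\ge0$ of $Z(m_n)$,
$$\mathbb E^\eta[w(m_n)\chi_n;\Omega]=\sum_{\mathbf m}\mathbb E^{\mathbf m}\Big[\prod_{i=0}^n\chi_i\,w_i\,\frac{h_{i+1}(J(m_i))}{h_i(J(m_i))};\ \Omega\Big].\tag{4.1}$$
Here $h_i=h_{\eta^i}$ for $i\le n$, $h_{n+1}=h_\eta$, and
$$w_i=\exp\{\langle\rho(\eta^i),Y(m_i)-Y(m_{i-1})\rangle+\langle\eta^{i+1}-\eta^i,Z(m_i)\rangle\}.$$

Let $C_0-1$ bound the speed of $Z$ in all partially reflecting networks. Where the integrand in (4.1) is nonzero, the following hold, with $C_2$ independent of $\delta$.

- **(4a)** For $i\ge1$, only stations of $E_i$ idle in $[m_{i-1},m_i]$. For $i=0$ the same holds in $[r(t_0-2\beta),m_0]$.
- **(4b)** $|Z_{I_i}(r(t_i-2\beta))|\le\delta r$ and $|Z_{E_i}(m_i)|\le C_2\delta r$.
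- **(4c)** $\operatorname{dist}(Z_{E_i}(m_i),S_i)\le C_0$.

For (4a), a station of $E\setminus E_i$ can be near zero only at the start of phase $i$. In that case it belongs to $F_{i-1}$, and $\chi_{i-1}>0$ keeps it nonempty. For (4c) with $i<n$, $\chi_i>0$ forces some station of $F_i$ below $1$ during $[m_i-1,m_i]$.

### 4.2 The junction estimate

**Lemma 4.2.** For every junction there is $C$ such that, for $r\ge1$ and $t\ge C(r+|z_I|)$,
$$\mathbb E^\eta_{z,j}\big[w(t);\ r-1\le|Z_E(t)|\le r,\ \operatorname{dist}(Z_E(t),S)\le C_0\big]\le Cr^C.\tag{4.2}$$
If the junction is strict, the right side can be replaced by $Ce^{-r/C}$.

*Proof.* Since $w(t)\le e^{C|Z_E(t)|}$, only large $r$ matters. Apply Lemma 4.1 with $K=\{z\in S:|z|=1\}$. For a strict junction $\mathcal Z$ is empty, and the claim follows.

In general, Lemma 2.4(b) allows us to assume inductively that (4.2) holds for the junctions $\mathcal P_i$ of every path in $\mathcal Z$. Fix such a path and take $\chi_n=1$ in (4.1). By (4a) and $\rho_E(\eta)\le0$, the factor $w_i$ is at most the weight $w$ of $\mathcal P_i$, computed in the $E_i$-network on $[r(t_i-2\beta),m_i]$.

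For small $\delta$ this interval has length at least $\beta r$, and (4b) and (4c) let us apply (4.2) to it. Summing over the shells and conditioning successively, we find that each term of (4.1) is at most $r^C$. There are $O(r^n)$ terms.

By compactness, finitely many of these tubes cover a neighborhood of $\mathcal Z$. Lemma 4.1 controls the rest. ∎

### 4.3 Proof of Theorem 3.1

For the root, $w(t)=e^{\alpha\langle c,Z(t)\rangle}$. Letting $t\to\infty$ shows that Lemmas 2.2(c), 4.1 and 4.2 hold for the stationary process. Choose $M$ with $\mathbb P(|Z|>Mx)\le Ce^{-\alpha x}$ and sum (4.2) over integers $r\le Mx+1$. This gives the upper bound.

For the lower bound, take an optimal path and put $x'=x+C'\log x$. For $i=1,\dots,n$, use the tilt $\eta^i$ for a time $t=x's_i$. By (3.1) and (T2), with conditional probability at least $x^{-C}$, the input of this phase satisfies
$$V(s)-su^i\ge-C\log x\quad(s\le t),\qquad|V(t)-tu^i|\le C\log x.$$
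It is then within $O(\log x)$ of $su^i+\min\{(V(s)-su^i)^+,C(t-s)\}$, which lies above its chord $su^i$.

By Lemma 2.1(b), (S1) and (S3), the final value of $\langle c,Z\rangle$ is at least $x'-C\log x$. This exceeds $x$ if $C'$ is large. Since $\sum s_i\langle\eta^i,u^i\rangle=\sum s_i\gamma^*(u^i)=\alpha$, the likelihood ratio on this event is at least $x^{-C}e^{-\alpha x'}$. ∎

## 5 A local limit theorem and the proof of Theorem 3.2

In this section the network is regular, and all phase notation refers to the optimal path.

### 5.1 One phase

**Lemma 5.1.** Suppose that $\sigma\in\mathbb R^n$ and $\xi_i\in\mathbb R^{G_i}$ satisfy $\xi_0=0$, $\xi_i=\Pi_i(\xi_{i-1}+\sigma_iu^i)$ and $\langle c,\xi_n\rangle=0$. Then $\sigma=0$.

*Proof.* For small $\epsilon$, the slopes $u^i$ with durations $s_i+\epsilon\sigma_i$ give a path through the points $z^i+\epsilon\xi_i$, by Lemma 2.1(a). Its cost is $\alpha$ by (2.6). Now use (R1). ∎

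Let $N$ be large, $x\in[N,2N]$ and $L=\lfloor N^\varepsilon\rfloor$, where $\varepsilon\le1/50$ is small. A quantity is *negligible* if it is $O(e^{-L^2/C})$. It remains so when multiplied by $e^{CL}$. We write $a\simeq a'$ if $a=(1+O(1/L))a'$ up to a negligible term.

An input is *typical* in phase $i$ if $|V(s')-V(s)-(s'-s)u^i|\le L\sqrt{s'-s}$ for all $s<s'$. By Chernoff's bound, this fails with negligible $\mathbb P^{\eta^i}$-probability on an interval of length $O(N)$.

Let $\phi^i_t$ be the centered Gaussian density on $\mathbb R^{\mathcal K\setminus I_i}$ with covariance $t\Sigma^i$. For $t$ of order $N$, its values at distance more than $L^2\sqrt N$ from the origin contribute negligibly. Consequently,
$$\text{shifting $t$ or $\xi$ by $O(L^{16})$ changes } t^{-p_i}\phi^i_t(\xi-t\Pi_iu^i)\text{ only within }\simeq.\tag{5.1}$$
Define the *penalty*
$$\pi_i(s,s')=\exp\langle\rho_{D_i}(\eta^i),Y(s')-Y(s)\rangle\le1.$$
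By (R2), it is negligible if $Y_{D_i}$ grows by more than $L^2$.

**Lemma 5.2.** Fix $C_3$ and $1\le i\le n$. For each $N$ there are a function $0\le A_i\le N^C$ and a measure $\nu_i$ of mass at most $N^C$ on $\{|\zeta|\le CL^{16}\}\times\mathcal J$ with the following property. Suppose that
$$x\in[N,2N],\qquad|t-xs_i|+|z-xz^{i-1}|\le N^{3/4},\qquad|z_{E_{i-1}}|\le C_3L^3.$$
Let $g\ge0$ be a function on $\mathbb R_+^d\times\mathcal J$, extended by zero, whose supremum and Lipschitz constant are at most $e^{C_3L}$. Suppose that $g(z',\cdot)=0$ for $|z'_{E_i}|>C_3L$. Then, uniformly,
$$\begin{aligned}&\mathbb E^{\eta^i}_{z,j}\big[\pi_i(0,t)\,g(Z(t),J(t))\big]\\&\quad\simeq A_i(z_{E_{i-1}},j)\,t^{-p_i}\int_{\mathbb R^{G_i}}\phi_t^i(\xi-\Pi_iz-t\Pi_iu^i)\int g(\xi+\zeta,j')\,\nu_i(d\zeta,dj')\,d\xi .\end{aligned}$$

The proof is in Section 7.5. The point is that $A_i$ and $\nu_i$ do not depend on $x$ or $t$. We never need their limits as $N\to\infty$.

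### 5.2 Proof of Theorem 3.2

We study $f(x)=e^{\alpha x}\mathbb E(\langle c,Z\rangle-x)^+$.

*Step 1: Cutoffs.* Apply Lemma 4.1 to the root, with $r=x$ and $K=\{z\ge0:\langle c,z\rangle=1,\ |z|\le M\}$ for a large $M$. By (R1), $\mathcal Z$ is a single path. The events $|Z|>Mx$ and $\langle c,Z\rangle>(1+1/C)x$ contribute exponentially little to $f(x)$, by Lemma 2.2(c) and Theorem 3.1. Hence, up to $O(e^{-x/C})$, $f(x)$ equals (4.1) with
$$\chi_n=\Delta^+e^{-\alpha\Delta},\qquad\Delta=\langle c,Z(m_n)\rangle-x.$$

Let $\vartheta(s)=1\wedge(2-s)^+$. Insert the factors $\vartheta(\Delta/L)$ and $\vartheta(|Z_{E_i}(m_i)|/L)$, $0\le i\le n$. By (R3) and the strict case of Lemma 4.2, used with successive conditioning as before, the error is $O(e^{-L/C})$.

By (4a) and (2.2), for $i\ge1$ we may replace the factor of $w_i$ involving $Y$ by $\pi_i(m_{i-1},m_i)$. For $i=0$ that factor is one. The integrand is now bounded by $e^{CL}$, also outside $\Omega$.

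*Step 2: Removing the tube.* We may assume that the input is typical, that $|Z(0)|\le L^2$, and that $Y_{D_i}$ grows by at most $L^2$ in phase $i$. Where the integrand is nonzero, $\xi_i=Z_{G_i}(m_i)$ and $\sigma_i=m_i-m_{i-1}$ then satisfy
$$\xi_i=\Pi_i(\xi_{i-1}+\sigma_iu^i)+O(L\sqrt N),\qquad\langle c,\xi_n\rangle=x+O(L).$$
By Lemma 5.1, we may therefore restrict the sum to $|m_i-xt_i|\le L^2\sqrt N$. For these $\mathbf m$, typical input and $|Z(0)|\le L^2$ imply $\Omega$, by (S1). So we may drop $\Omega$.

For $k\in F_i$ and $L^3\le s\le2\beta x$, (S1) in the $E_i$-network gives
$$Z_k(m_i+s)\ge s/C-CL\sqrt s-CL>1.\tag{5.2}$$
Thus the upper limit $x(t_i+\beta)$ in the definition of $H_i$ may be replaced by $m_i+L^3$.

*Step 3: Factorization.* The integrand is now a product of two kinds of factors. There are penalties over the long intervals $[m_{i-1}+L^3,m_i-1]$. The other factors are determined on the short intervals $[m_i-1,m_i+L^3]$, $i<n$, and $[m_n-1,m_n]$.

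All factors are Lipschitz functionals of $(Z,Y)$, with bounds and constants at most $e^{CL}$. By (S1), the conditional expectation at time $m_i-1$ of all later factors is therefore an admissible function $g$. Apply Lemma 5.2 to the long intervals in the order $i=1,\dots,n$. Its hypothesis on the initial state holds unless an earlier Gaussian factor is negligible.

During the $i$th short interval, the stations of $G_i$ are far from empty. Its factor and the displacement of $Z$ thus depend only on the initial $Z_{E_i}$, on the path of $J$ and, for $i=n$, on $\langle c,Z\rangle-x$. The state at time $m_0-1$ is stationary.

Write the last integration variable as $\xi_n+az^n$ with $\langle c,\xi_n\rangle=x$. The integrand vanishes unless $|a|\le CL^{16}$. By (5.1), we may remove $a$, the variables $\zeta$ and the displacements over the short intervals from all Gaussian factors. The remaining integrations then separate, and
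$$f(x)=(1+O(1/L))\,b_N\,\Theta(x)+O(e^{-L/C}).\tag{5.3}$$
Here $0\le b_N\le e^{CL}$ does not depend on $x\in[N,2N]$, and
$$\Theta(x)=\sum_\sigma\int\prod_{i=1}^n\sigma_i^{-p_i}\,\phi^i_{\sigma_i}\big(\xi_i-\Pi_i\xi_{i-1}-\sigma_i\Pi_iu^i\big)\,d\xi .$$
The integral is over $\xi_i\in\mathbb R^{G_i}$ with $\xi_0=0$ and $\langle c,\xi_n\rangle=x$.

*Step 4: The Gaussian integral.* The arguments of the $\phi^i$ form an affine function of $(\sigma,\xi)$. It vanishes at $(xs_i,xz^i)_i$, and it is injective by Lemma 5.1. Within $\simeq$, we may replace $\sigma_i$ by $xs_i$ in the powers and variances, and the sum by an integral over $\mathbb R^n$.

The result is a nondegenerate Gaussian integral in $n-1+\sum|G_i|$ variables, each of scale $\sqrt x$. The $i$th density has dimension $|G_i|+|D_i|$. Hence $\Theta(x)=(1+O(1/L))\,\Theta_0x^\kappa$, with $\Theta_0>0$ and $\kappa$ as in (3.2).

*Step 5: Conclusion.* By Theorem 3.1, $f(x)\ge x^{-C}$. So (5.3) gives
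$$\frac{x^{-\kappa}f(x)}{N^{-\kappa}f(N)}=1+O(N^{-\varepsilon}),\qquad N\le x\le2N.$$
These errors are summable over dyadic $N$. Therefore $f(x)=b'x^\kappa(1+O(x^{-\varepsilon}))$ with $0<b'<\infty$.

Finally, $e^{-\alpha x}f(x)=\int_x^\infty\mathbb P(\langle c,Z\rangle>s)\,ds$ has a monotone integrand. Difference quotients with step $x^{-\varepsilon/2}$ give (3.2), with $b=\alpha b'$ and with $\varepsilon/2$ in place of $\varepsilon$. ∎

## 6 Perturbations and the proofs of Theorems 3.3 and 3.4

### 6.1 Generic perturbations

Consider an independent source that turns on at rate $q$, turns off at rate $1$, and supplies the vector of rates $a\in\mathbb R_+^d$ while on. It adds to $\gamma$ the larger root $g=g_{q,a}(\theta)$ of
$$(g+q)(g+1-\langle a,\theta\rangle)=q.$$
If all its rates are multiplied by $\epsilon$, it adds $\epsilon g$.

Enumerate as $g_1,g_2,\dots$ the functions $g_{q,a}$ with rational $q>0$ and rational $a$. Put
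$$\tilde\gamma=\gamma+\sum_l\epsilon_lg_l,$$
where the $\epsilon_l$ are independent and uniform on $(0,\bar\epsilon_l)$. Take the $\bar\epsilon_l$ so small that the total of all added rates is below a prescribed bound, and that $\tilde\gamma$ belongs to $\mathcal G$ and is the limit in $\mathcal G$ of its partial sums. Since $g_{q,a}\ge-q$, the value $\alpha$ stays finite.

Let $\mathbb F$ be the countable field generated by the entries of $P$ and $c$.

**Lemma 6.1.** Almost surely, $\tilde\gamma$ has the following property.

**(G)** If $\xi^1,\dots,\xi^r$ are distinct nonzero zeros of the function, then the coordinates of these points and of the gradients at them have transcendence degree at least $r(d+1)$ over $\mathbb F$.

The proof is in Section 7.6.

**Lemma 6.2.** If $\gamma\in\mathcal G$ satisfies (G) and $\alpha<\infty$, then $\gamma$ is regular.

*Proof.* We use the following count twice. Suppose that $(\xi^1,\dots,\xi^r)$ lies in an affine space defined over a field $\mathbb F'$. Suppose also that $(\sigma_l\nabla\gamma(\xi^l))_l$ is orthogonal to the directions of that space, with all $\sigma_l\ne0$. The space and the orthogonal complement have total dimension $rd$, and we may normalize $\sigma_1=1$. Hence
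$$\operatorname{trdeg}_{\mathbb F'}(\xi^l,\nabla\gamma(\xi^l))_{l\le r}\le r(d+1)-1.\tag{6.1}$$

*(R1).* Take two optimal paths, and list the nonzero costates used by either. Let $\sigma_l$ be the difference of the times they spend with the $l$th costate. Impose on the list, with a common $a$, the linear relations defining $\mathcal L$ for both paths.

Apply (2.6) to each path with $\omega^i=s_iu^i$, and subtract. On this space we get $\sum_l\sigma_l\langle\theta^l,\nabla\gamma(\xi^l)\rangle=0$. If $\sigma\ne0$, project onto the indices with $\sigma_l\neq0$. Then (6.1) contradicts (G). So the durations agree, and (2.3) determines the order of the phases.

*(R2).* The vectors $(\eta^i,u^i)_{1\le i\le n}$ are rational functions over $\mathbb F$ of the following numbers:

- the $1+\sum|D_i|$ coordinates on $\mathcal L$;
- the $\sum|G_i|$ nonzero entries of the $z^i$, less one because $\langle c,z^n\rangle=1$;
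- the $\sum|I_i|$ nonzero increments of $y$ over the phases;
- the $n$ durations.

These are $n(d+1)$ numbers, so by (G) they are algebraically independent. In particular,
$$\eta^i_k\ne\eta^{i+1}_k\qquad(k\in D_i).\tag{6.2}$$
For $k\in D_i$, $\rho_k(\eta^i)$ is an $\mathbb F$-linear form in the coordinates on $\mathcal L$. The coefficient of $\eta_k^i-\eta_k^{i+1}$ is $(\Pi_iR)_{kk}$. This is positive, being a diagonal entry of a Schur complement of the M-matrix $R$. So $\rho_k(\eta^i)\neq0$, and (2.2) gives (R2).

*(R3).* Suppose that $\mathcal P_i$ has a critical path. List its costates as $\xi^0=\eta^i,\xi^1,\dots,\xi^r$, omitting a final phase with costate $\eta^{i+1}$ if $i<n$. Put $\xi^{r+1}=\eta^{i+1}$. By (2.3), $\xi^1,\dots,\xi^r$ are nonzero and different from $\eta^1,\dots,\eta^n$.

Let $\mathbb F'$ be generated over $\mathbb F$ by the $n(d+1)$ numbers above. With $\xi^0$ and $\xi^{r+1}$ fixed, the linear equations in (2.2) for the critical path define an affine space over $\mathbb F'$ containing $(\xi^1,\dots,\xi^r)$. Summation by parts shows that $(\sigma_l\nabla\gamma(\xi^l))_l$ is orthogonal to its directions, where the $\sigma_l>0$ are the phase durations. If $r\ge1$, then (6.1) contradicts (G) for the $n+r$ points together.

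So $r=0$. At the end of phase $0$ of the critical path, $z_{I_i}=0$ by Lemma 2.2(b), and $z_{D_i}=0$ by (2.2) and (6.2). If the path stops there, it ends with $z_{E_i}=0$. Otherwise $i<n$ and it continues with slope $u^{i+1}$, which fills every station of $F_i$. In neither case does it end in $S_i\setminus\{0\}$. ∎

### 6.2 Proof of Theorem 3.3

**Lemma 6.3.** If $\gamma$ is regular and a sequence converges to $\gamma$ in $\mathcal G$, then all but finitely many of its terms are regular.

This is proved in Section 7.7. Part (a) follows because $\gamma$ is analytic in $(Q,v,\theta)$. For (b), $\tilde\gamma$ is almost surely regular by Lemmas 6.1 and 6.2. By Lemma 6.3, so are all its sufficiently long partial sums. ∎

### 6.3 Proof of Theorem 3.4

Let the stations of $B=\{2,\dots,d\}$ send all their output to station $1$, from which it leaves. Any vectors $v(j)$ can be realized, by taking $\mu=MR^{-1}\mathbf 1$ and $\lambda(j)=v(j)+M\mathbf 1$ with $M$ large.

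Take $a_1=(2,\beta,\dots,\beta)$ with $\beta>0$ small. Choose $a_2,\dots,a_d\in\mathbb R^B$ so that the $B$-block of $\sum_la_la_l^{\mathsf T}$ is $\Sigma$. Put
$$\gamma_0(\zeta)=\zeta_1+\sum_{l=1}^d\Big(\sqrt{1+\langle a_l,\zeta\rangle^2}-1\Big).$$
This is the eigenvalue function of the net flow rate $e_1+\sum_l\pm a_l$, whose signs flip independently at rate one. At $\zeta=-\frac23e_1$ we have $\gamma_0=0$ and $\nabla\gamma_0=e_1-\frac45a_1<0$.

For small $\epsilon>0$ there is thus $\eta=(\eta_1,\epsilon,\dots,\epsilon)$ with $\eta_1$ near $\frac23$ and $\gamma_0(-\eta)=0$. Tilting by $-\eta$ gives an MMFN satisfying (2a) and (2b), with $\gamma=\gamma_0(\cdot-\eta)$. Moreover, $\gamma(\eta)=0$, $\nabla\gamma(\eta)=e_1$ and $\rho_k(\eta)=\epsilon-\eta_1<0$ for $k\in B$.

By Lemma 2.2(b), reaching $z$ from the origin costs at least $|z|/C$, with $C$ independent of $\epsilon$. Take $\epsilon<1/C$. For a path from the origin with $z_1(T)=1$, let $\tau$ be the last zero of $z_1$. Then
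$$\operatorname{cost}(X)\ge|z(\tau)|/C+\langle\eta,X(T)-X(\tau)\rangle\ge(1/C-\epsilon)|z(\tau)|+\eta_1 .$$
Cost $\eta_1$ requires $z(\tau)=0$ and $\dot X=e_1$ after $\tau$. So $\alpha=\eta_1$, and $z(t)=te_1$ is the unique optimal path. It has $n=1$, $I_1=\emptyset$ and $D_1=B_1=B$, and (R2) holds.

A path of $\mathcal P_0$ ending with $z_1=0$ has excess at least $(1/C-\epsilon)|z(T)|$. A path of $\mathcal P_1$ has excess at least $\epsilon|z_B(T)|$. So (R3) holds. Since $\Sigma^1_B=\Sigma$, Theorem 3.2 gives the stated $\kappa$. For $d=3$ it equals $-1-\pi/\arccos(-r)$, where $r\in(-1,1)$ is arbitrary. ∎

## 7 Proofs of lemmas

### 7.1 Proof of Lemma 2.2

(a) Idling outside $I$ subtracts a nondecreasing function from the input to $I$. By (S3) we may thus take $E=I$. Choose $\delta$ so that $y^0=-R_I^{-1}(u_I+\delta\mathbf 1)\ge0$. If $\hat y$ is the regulator of $\hat z$, then
$$\hat z=z_I(0)+X_I+R_I(ty^0+R_I^{-1}\hat y)\ge0.$$
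By (S2), $y\le ty^0+R_I^{-1}\hat y$. Hence $z_I\le R_I^{-1}z_I\le R_I^{-1}\hat z$.

(b) Choose $a>0$ with $\gamma(\eta+ae_k)\le a(u_k+\delta/2)$. Then $\ell_\eta(\dot X)\ge a(\dot X_k-u_k-\delta/2)$. Integrate over $\{\hat z_k>0\}$, where $\dot{\hat z}_k=\dot X_k-u_k-\delta$, and use (a).

(c) For the same $a$, an increment of $a(V_k(t)-(u_k+\delta)t)$ over a time $s$ has exponential moment at most $Ce^{-a\delta s/2}$. Apply the one-dimensional reflection formula, a union bound over integer $s$, and (a). ∎

### 7.2 Proof of Lemma 2.3

*An inequality.* Let $\eta'=\Pi_I^{\mathsf T}\eta$. Then $\eta'=\eta$ off $I$ and $\rho_I(\eta')=0$. Let $e\in\mathbb R_+^I$ solve $\rho_k(e)=|\rho_k(\eta)|$ for $k\in I$. We have $|\eta_k-\eta_k'|\le e_k$ for all $k$, and $|\rho_k(\eta')|\le|\rho_k(\eta)|+(Pe)_k$ off $I$. Hence
$$\Phi(\eta)-\Phi(\eta')\ge\langle R^{-1}\mathbf 1,\rho(e)\rangle=|e|\ge|\eta-\eta'|.\tag{7.1}$$
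By convexity, the inequality between the outer terms also holds when $\eta'$ is an average of vectors $\Pi_I^{\mathsf T}\eta$.

*Construction of costates.* Divide $[0,T]$ into $M$ cells of length $h$, and let $\bar\omega^r$ be the cell averages of $\dot X$. Let $\Lambda_h$ be the convolution of $\Lambda$ with a smooth symmetric density supported within distance $h^2$ of the origin. For the recursion $\zeta^r=\Lambda_h(\zeta^{r-1}+h\omega^r)$ with $\zeta^0=z(0)$, maximize
$$\langle\theta,\zeta^M\rangle-h\sum_r\gamma^*(\omega^r)-h\sum_r\|\omega^r-\bar\omega^r\|_2^2 .$$

Since $\Lambda$ is nonexpansive, the recursion is within $O(h)$ of the true path with slopes $\omega^r$. By Jensen's inequality and (S1), the choice $\omega=\bar\omega$ attains the original maximum up to $o(1)$. So the maximizers converge to $\dot X$ in $L^2$, and their paths and regulators converge uniformly to $(z,y)$.

Put $\psi^{M+1}=\theta$ and $\psi^r=D\Lambda_h^{\mathsf T}\psi^{r+1}$, with the derivative taken at step $r$. The first-order condition is
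$$\omega^r=\nabla\gamma\big(\psi^r-2(\omega^r-\bar\omega^r)\big).$$
The matrix $D\Lambda_h$ is an average of projections $\Pi_I$. None of these sets $I$ contains $k$ if $k\notin E$ or $\zeta_k^r>Ch^2$. All of them contain $k$ if the $k$th regulator grows by more than $Ch^2$ in step $r$.

By (7.1), the $\psi^r$ have bounded total variation. Helly's theorem gives a subsequential limit $\eta(t)$, which we extend by $\theta$ after $T$. It has these properties:

- $\Phi(\eta(s))+|\eta(t)-\eta(s)|\le\Phi(\eta(t))$ for $s<t$;
- $\eta_k$ is locally constant wherever $k\notin E$ or $z_k>0$;
- $\dot X=\nabla\gamma(\eta)$ and $\rho_k(\eta)\dot y_k=0$ almost everywhere.

The last identity passes to the limit because the discrete regulator rates are bounded and converge weakly.

Running the path at speed $1/s$ on a measurable set of times does not change its endpoint. Differentiating $\int s\gamma^*(\dot X/s)$ over that set at $s=1$ shows that $\gamma(\eta)=0$ almost everywhere.

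*Finitely many phases.* Just before a given time $t$, only stations that are empty at $t$ can idle. By Lemma 2.1(b) and strict convexity, $X$ is linear there. For the time just after $t$ we use the following observation.

**(O)** Let $\gamma(\eta^*)=0$, $u=\nabla\gamma(\eta^*)$ and $b=\Lambda(u)=u+Ry^*$ in an $E'$-network. Suppose that $z_{E'}(0)=0$ and that $\dot X$ is uniformly close to $u$. Then the stations $k\in E'$ with $b_k>0$ are nonempty at all positive times, and $\dot y_k>0$ a.e. if $y_k^*>0$. Moreover,
$$\gamma(\xi)=0,\quad\langle\xi-\eta^*,b\rangle=0,\quad\langle\rho(\xi-\eta^*),y^*\rangle=0\quad\Longrightarrow\quad\xi=\eta^*.$$

The first claim follows from (S3), by comparison with the slopes $u\pm\epsilon\mathbf 1$. In the second, the hypotheses give $\langle\xi-\eta^*,u\rangle=0$, and strict convexity applies.

Use (O) with $\eta^*=\eta(t+)$ and with $E'$ the set of regulated stations empty at $t$. For almost every $s$ just after $t$, the properties above show that $\xi=\eta(s)$ satisfies the three equations. So $X$ is also linear just after $t$. By compactness of $[0,T]$, there are finitely many phases.

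It remains to prove $\rho_k(\eta^i)\le0$ for $k\in E_i$. Subtract $\epsilon Re_k$ evenly from the input of phase $i$. By Lemma 2.1(a) this leaves $z^i$ unchanged, and it changes the cost by $-\epsilon\rho_k(\eta^i)+o(\epsilon)$. ∎

### 7.3 Proof of Lemma 2.4

(a) The algebraic conditions on $\mathcal P_i$ follow from (2.2) and the discussion after it. Let $(X',z')$ be a path of $\mathcal P_i$ on $[0,T']$. Modify the given path in three ways:

1. Add $\epsilon z'(0)$ evenly to the input of phase $i$. That phase then ends at $z^i+\epsilon z'(0)$.
2. Insert the input $\epsilon X'(\cdot/\epsilon)$, which leads to $z^i+\epsilon z'(T')$.
3. If $i<n$, subtract $\epsilon z'(T')$ evenly from the input of phase $i+1$. This restores $z^{i+1}$.

The objective $\langle\theta,z(T)\rangle-\operatorname{cost}$ changes by $-\epsilon\operatorname{ex}(X',z')+o(\epsilon)$. Hence $\operatorname{ex}(X',z')\ge0$.

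If $F_i\cap I_i=\emptyset$, then $I_i\cup I_{i+1}\subset E_{i+1}$. By Lemma 2.1(b), phases $i$ and $i+1$ could be replaced by their chord. This is strictly cheaper, a contradiction.

(b) In such a sequence the sets $E$ decrease, so we may assume that they are constant. Denote the last two components of the $r$th junction by $\theta_r$ and $S^{(r)}$. Its critical path has a turning point with $z_E=0$, which is not its endpoint. Call the part after this point the $r$th *tail*. The tail has first costate $\theta_{r+1}$ and terminal vector $\theta_r$.

By construction, $S^{(r+1)}$ does not contain $\Lambda(\nabla\gamma(\theta_{r+1}))_E$. If $\theta_{r+2}=\theta_{r+1}$, then by (2.3) the next tail would be a single phase ending at a positive multiple of this vector. So consecutive $\theta_r$ are eventually different.

By (2.3), $\theta_r$ converges to some $\theta^*$, and all costates of the $r$th tail tend to $\theta^*$. Apply (O) at $\theta^*$. For large $r$, the coordinates with $b_k\ne0$ do not change along the tail, so they agree in $\theta_r$, $\theta_{r+1}$ and $\theta^*$. Also $\rho_k(\theta_{r+1})=0=\rho_k(\theta^*)$ whenever $y_k^*>0$. Thus $\theta_{r+1}=\theta^*$ for all large $r$, a contradiction. ∎

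### 7.4 Proof of Lemma 4.1

Suppose that a zero-excess path has $z_I(s)=0$. Its part after $s$ has nonnegative excess, so $\int_0^s\ell_\eta(\dot X)=0$ by (2.5). Thus $s$ lies in phase $0$. Conversely, $z_I=0$ throughout phase $0$, by Lemma 2.2(b).

If the path ends in $K$, then $\int\ell_\eta(\dot X)$ is bounded. Lemma 2.2(b) therefore bounds the total duration of the later phases, say by $T_0-1$. Compactness of $\mathcal Z$ follows from the Arzelà–Ascoli theorem and lower semicontinuity.

On the event in the lemma, $w(t)\le e^{Cr}$. By Lemma 2.2(c), we can choose $M$, independently of $T$, so that the event $|Z_I(t-rT)|>Mr$ contributes at most $Ce^{-r}$.

By Lemma 2.2(b), we can then choose $T$ with the following property. Every path on $[0,T]$ with $|z_I(0)|\le M$, $z_E(T)\in K$ and $\operatorname{ex}\le0$ has $z_I=0$ at some time before $T-T_0$. Its final stretch of length $T_0$ then belongs to $\mathcal Z$.

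By compactness there is $\epsilon>0$ such that $\operatorname{ex}\ge\epsilon$ whenever $|z_I(0)|\le M$, $\operatorname{dist}(z_E(T),K)\le\epsilon$, and the final stretch is at distance at least $\delta$ from $\mathcal Z$. Let $\Psi(X)$ be the maximum of $\langle\rho(\eta),y(T)\rangle+\langle\theta-\eta,z(T)\rangle$ over the compact set of $z_E(0)$ for which these three conditions hold, with $\max\emptyset=-\infty$. It is upper semicontinuous. Idling before $t-rT$ only decreases $w(t)$, so (T1) completes the proof. ∎

### 7.5 Proof of Lemma 5.2

We drop the index $i$ and work under $\mathbb P^{\eta^i}$. Put $W=\Pi Z$. Its increments are those of $\Pi V$, up to a multiple of the idling outside $I$. For $k\notin I$, $W_k-Z_k$ is a nonnegative combination of the entries of $Z_I$.

For typical input, $Z$ stays within $o(N)$ of the scaled optimal path, and the following hold.

1. Stations of $G$ can be empty only during $[0,L^4]$. Stations of $D\setminus B$ can be empty only during $[0,L^4]\cup[t-\beta x,t]$. This follows as in (5.2).
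2. $|Z_I|\le CL^2$ on $[t-\beta x,t]$, by Lemma 2.2(a) applied from time $t-2\beta x$.
3. $|W_B-Z_B|\le CL^3$ on $[0,t]$.

For fact 3, let $I'$ be the set of $l\in I$ with $\Pi_{kl}>0$ for some $k\in B$. By (2.4), $I'\subset E_{i-1}$. No fluid is routed directly from $I\setminus I'$ to $I'$, so $R_{I'}^{-1}u_{I'}<0$. Now apply Lemma 2.2(a) to $I'$.

*Step 1: Moving away from the boundary.* Cut the first and the last $L^{16}$ units of $[0,t]$ into $L^2$ intervals each, of length $L^{14}$. In the initial group, let $\mathsf a$ be the right end of the first interval over which every coordinate of $(\Pi V)_B$ rises by at least $3L^7$. In the final group, let $t-\mathsf b$ be the left end of the last interval over which every such coordinate falls by at least $3L^7$. If $B=\emptyset$, all intervals qualify.

Since $(\Pi u)_B=0$, the central limit theorem gives each interval a conditional chance of at least $1/C$. So $\mathsf a$ and $\mathsf b$ exist outside a negligible event.

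We have $W_D\ge0$, and $(\Pi u)_k<0$ for $k\in D\setminus B$. We may ignore paths with $|Y_D(t)|>L^2$. Hence we may insert the conditions
$$W_B(\mathsf a)\ge2L^7,\qquad W_D(t-\mathsf b)\ge2L^7 .$$

Let $\mathcal E_a$ be the event that $\mathsf a=a$, that the input is typical on $[0,a]$, and that $W_B(a)\ge2L^7$. The event $\{\mathsf b=b\}$ depends only on the input after $t-b$. Using the $E$-network on $[t-b,t]$, put
$$g_b(z',j')=1\{(\Pi z')_D\ge2L^7\}\ \mathbb E\big[1\{\mathsf b=b\}\,\pi(t-b,t)\,g(Z(t),J(t))\ \big|\ Z(t-b)=z',\,J(t-b)=j'\big].$$
It remains to evaluate, on $\mathcal E_a$, the conditional expectation given the past at time $a$,
$$\mathbb E\big[\pi(a,t-b)\,g_b(Z(t-b),J(t-b))\mid\mathcal F_a\big].\tag{7.2}$$

*Step 2: Forgetting the idle stations.* Put $t''=t-b-L^5$ and $t'=t''-L^{10}$. Since $(\Pi u)_D\le0$, the inequality $W_D(t-b)\ge2L^7$ implies $W_D\ge L^7$ on $[t',t-b]$. Then $Z_D>0$ there, by fact 2. The same argument applies to the $I$-network started at time $t'$. So on $[t',t-b]$ we may use the $I$-network, with no penalty.

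Next replace $Z(t'')$ by $\Pi Z(t'')$. This does not affect $W$. Let $e(s)\ge0$ be the resulting decrease of $Z_I(s)$. By (S3), $R_I^{-1}e$ is nonincreasing. Whenever station $k\in I$ is empty in the unmodified process, $e_k=0$, that is, $(R_I^{-1}e)_k=(P_I^{\mathsf T}R_I^{-1}e)_k$.

Every station of $I$ idles in every interval of length $L^3$. This follows from $dY_I=R_I^{-1}(dZ_I-dV_I)$, fact 2 and $R_I^{-1}u_I<0$. Hence
$$R_I^{-1}e(s+L^3)\le P_I^{\mathsf T}R_I^{-1}e(s),$$
and $e(t-b)$ is negligible.

The indicator in $g_b$ depends only on $W$. The other factor has Lipschitz constant at most $e^{CL}$ in the region visited. Thus (7.2) equals, up to a negligible term,
$$\mathbb E\big[\pi(a,t')\,\bar g_b(W(t'),J(t'))\mid\mathcal F_a\big],\qquad\bar g_b(\xi,j)=\mathbb E_j\,\hat g_b\big(\xi+\Pi V(L^{10}),J(L^{10})\big).$$
Here $\hat g_b(\xi,j)$ is the mean of $g_b$ after the $I$-network has run for time $L^5$ from $(\xi,j)$. The function $\bar g_b$ vanishes unless $|\xi_D|\le CL^{16}$, and it is negligible unless $\xi_D\ge L^7$.

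*Step 3: A Harnack inequality.* Fix $j_0\in\mathcal J$. We claim that
$$\bar g_b(\xi',j)\simeq\bar g_b(\xi,j_0)\qquad\text{if }|\xi'-\xi|=O(L^2).\tag{7.3}$$
Let $s=L^{10}$, start $J$ in $j_0$, and let $q_j$ be its jump rate out of $j$. Prescribe the sequence of states visited up to time $s$, with $n_j\ge1$ visits to $j$. On the simplex $\sum l_j=s$, the occupation times then have density
$$\mathrm{const}\cdot\prod_jl_j^{\,n_j-1}e^{-q_jl_j},$$
where the constant does not depend on $s$. Also $V(s)=\sum l_jv(j)$.

By (2b), any change of $(s,V(s))$ of size $O(L^2)$ is produced by a translation of $(l_j)$ of size $O(L^2)$. Outside a negligible event, $l_j\ge s/C$ and $|n_j-q_jl_j|\le L\sqrt s$. There the translation changes the logarithm of the density by $O(L^3/\sqrt s+L^4/s)=O(L^{-2})$.

This proves (7.3) for $j=j_0$, even if $s$ is changed by $O(L^2)$. For other $j$, wait until $J$ hits $j_0$. This takes time at most $L^2$ outside a negligible event.

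*Step 4: Comparison with Brownian motion.* By (T2), on $[a,t']$ we can couple $W(a)+\Pi(V-V(a))$ with a Brownian motion $\widetilde W$ started at $W(a)$, with drift $\Pi u$ and covariance $\Sigma^i$. The error is $O(L^2)$ outside a negligible event. For a large constant $C'$, let
$$M_\pm=\mathbb E\big[\bar g_b(\widetilde W(t'),j_0);\ \widetilde W_D(t')\ge L^7,\ \widetilde W_B>\pm C'L^3\text{ on }[a,t']\ \big|\ \mathcal F_a\big].$$

If $|Y_D(t')|\le L^2$, then $W=\widetilde W+O(L^2)$ and $W_B\ge0$. By (7.3), the expectation (7.2) is therefore at most $M_-$, within $\simeq$.

Conversely, suppose that the event in $M_+$ occurs. Until a station outside $I$ empties, $W=\widetilde W+O(L^2)$. By fact 3, the first such station is not in $B$. For $k\in D\setminus B$, the negative drift and typical input give $\widetilde W_k\ge L^7-CL^2$ on $[a,t']$. By facts 1 and 2, the first such station is not in $D\setminus B$ or $G$ either. So the penalty equals one, and (7.2) is at least $M_+$, within $\simeq$.

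Given the endpoints of $\widetilde W$, the process $\widetilde W_B$ is a Brownian bridge, and (3.1) applies. Both of its endpoints have all coordinates between $L^7$ and $CL^{16}$. On this region, Harnack's inequality gives $U\ge L^{-C}$, and shows that a shift by $O(L^3)$ changes $U$ by a factor $1+O(L^{-4})$. If $\varepsilon$ is small enough, the relative error in (3.1) is $O(1/L)$. With (5.1), we obtain
$$M_\pm\simeq U(W_B(a))\,t^{-p}\int_{\{\xi_D\ge L^7\}}\phi_t(\xi_G-\Pi z-t\Pi u)\,U(\xi_B)\,\bar g_b(\xi,j_0)\,d\xi .$$

Now sum over $a$ and $b$, and define
$$A=\sum_a\mathbb E_{z,j}\big[1_{\mathcal E_a}\,\pi(0,a)\,U(W_B(a))\big],$$
$$\int g(\xi_G+\zeta,j')\,d\nu=\sum_b\int_{\{\xi_D\ge L^7,\ |\xi_D|\le CL^{16}\}}U(\xi_B)\,\bar g_b(\xi_G+\xi_D,j_0)\,d\xi_D .$$
The first expression can be computed in the $E_{i-1}$-network. Since $B\cup I'\subset E_{i-1}$, it depends only on $(z_{E_{i-1}},j)$. The second uses only the $I$- and $E$-networks, which commute with translations in $\mathbb R^G$. It therefore defines a measure $\nu$ independent of $\xi_G$. Neither expression involves $x$ or $t$, and the stated bounds are clear. ∎

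### 7.6 Proof of Lemma 6.1

Fix distinct nonzero points $\xi^1,\dots,\xi^r$. Suppose that a linear combination of values and first derivatives at these points annihilates every $g_l$. As $q\to0$, $g_{q,a}/q$ tends to $\langle a,\theta\rangle/(1-\langle a,\theta\rangle)$ for small $a$. Expanding in $a$, we see that the combination annihilates all powers $\langle a,\theta\rangle^k$ with $k\ge1$, hence all polynomials vanishing at the origin. By Hermite interpolation it is zero.

So near each such tuple we can select $r(d+1)$ of the $\epsilon_l$ whose map to the values and gradients of $\tilde\gamma$ at the tuple is an invertible affine map. Countably many of these neighborhoods cover all tuples.

If (G) fails, the points and gradients lie in a real algebraic set defined over $\mathbb F$, of dimension less than $r(d+1)$. There are countably many such sets, and each is a finite union of smooth manifolds.

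Fix a neighborhood, a manifold and the unselected $\epsilon_l$. The selected ones are then a $C^1$ function of the point on the manifold, because the values of $\tilde\gamma$ there must be zero. They therefore lie in a null set. Fubini's theorem completes the proof. ∎

### 7.7 Proof of Lemma 6.3

Primes refer to a term $\gamma'$ far along the sequence.

*Continuing the path.* By (2.6), the critical points of $a-\sum\sigma_i\gamma(\theta^i)$ on $\mathcal L\times\mathbb R^n$ are characterized by
$$\gamma(\theta^i)=0,\qquad(\xi_i)_{D_i}=0,\qquad\langle c,\xi_n\rangle=1,$$
where $\xi_i=\Pi_i(\xi_{i-1}+\sigma_i\nabla\gamma(\theta^i))$. The optimal path gives such a point.

At this point the Hessian in the $\mathcal L$ variables is negative definite, since $a=\sum s_i\langle\theta^i,u^i\rangle$ on $\mathcal L$. The forms $\langle\theta^i,u^i\rangle$ are linearly independent on $\mathcal L$, by (2.6) and Lemma 5.1. So the critical point is nondegenerate, and it persists for $\gamma'$.

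This yields a path with costates $\eta'^i\to\eta^i$, durations $s_i'\to s_i$ and cost $\alpha'\to\alpha$. It has the same sets $I_i$ and $E_i$. By (2.4) and $\Pi_i\ge0$, it also has the same sets $B_i$. Property (R2) and the conclusion of Lemma 5.1 persist by continuity.

*Strictness.* We claim that every path of $\mathcal P_i'$ ending in $S_i\setminus\{0\}$ has positive excess. Otherwise, along a subsequence, take counterexamples normalized by $|z_{E_i}(T)|=1$. Start each at its last visit to $\{z_{I_i}=0\}$. Their durations are bounded by Lemma 2.2(b). A limit is a critical path of $\mathcal P_i$, which contradicts (R3). Here we used that the cost is lower semicontinuous jointly in $(\gamma,X)$, being the supremum of $\int(\langle\psi,\dot X\rangle-\gamma(\psi))\,dt$ over step functions $\psi$.

*Uniqueness.* Optimal paths for $\gamma'$ cost at most $\alpha'$. Any limit of them is a minimizer for $\gamma$. It has no initial stay at the origin, because Lemma 2.2(b) bounds the length of an initial piece by its cost. So these paths converge to the optimal path for $\gamma$.

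Take one of them, preceded by a stay at the origin. For $i<n$, let $\tau_i$ be the last time before $t_i+\beta$ at which a station of $F_i$ is empty. Let $\tau_{-1}$ and $\tau_n$ be its initial and final times. As in Section 4.1, $\tau_i\to t_i$, and the piece on $[\tau_{i-1},\tau_i]$ is a path of the $E_i$-network ending in $S_i$. Let $\operatorname{ex}_i$ be its excess for $\mathcal P_i'$. The first expression in (2.5) telescopes:
$$\sum_{i=0}^n\operatorname{ex}_i=\operatorname{cost}'(X)-\alpha'\le0 .$$

Since $z_{E_i}(\tau_i)\to0$, the nonnegative terms in (2.5) tend to zero. Also $z_{I_i}(t_i-\beta)\to0$. By Lemma 2.2(b), each piece therefore visits $\{z_{I_i}=0\}$. The preceding claim now gives $\operatorname{ex}_i\ge0$, strictly unless $z_{E_i}(\tau_i)=0$.

So all terms vanish. The $i$th piece has slope $\nabla\gamma'(\eta'^i)$, idles only in $I_i$, and ends with $z_{E_i}=0$. The conclusion of Lemma 5.1 forces its duration to be $s_i'$. Thus the continued path is the unique optimal path, and $\gamma'$ is regular. ∎

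## 8 Concluding remarks

For generic networks, Theorems 3.2 and 3.3 give the exact asymptotics of the marginal tails in every dimension. Three questions remain open.

1. For nonregular networks we have only Theorem 3.1. Is the correction to $e^{-\alpha x}$ always regularly varying?
2. Theorem 3.3(b) enlarges the background state space. Are regular parameters of full Lebesgue measure when $\mathcal J$ is fixed?
3. Condition (2b) excludes networks driven by too few sources. What replaces (3.2) for them?

Our proof also obtains the constant $b$ only as a limit, and gives no closed form for it.
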